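\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
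\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\hook}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title[The exact range of the motivic Steenrod property]{The exact range of the motivic Steenrod property away from the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic Steenrod problem asks whether the group $H^{2n,n}_\mot(X;R)$ is generated by pushforwards of fundamental classes along projective derived-lci morphisms. Annala and Shin found singular schemes for which it is not. We solve the problem for all quasi-projective schemes over a field, away from the characteristic. We prove an analogue of Thom's criterion: a class is a combination of such pushforwards if and only if it lifts to a cdh-local algebraic cobordism class, subject in characteristic zero to a condition on its Chern character. We then determine all $d$, $n$ and $R$ for which the answer is positive for every $X$ of dimension $d$. For $R\subset\Qb$ with the characteristic exponent inverted and $n\le d$, this happens exactly when $n\le1$ or $(d-n)!$ is invertible in $R$. One projective toric variety in each dimension is a counterexample in all the remaining cases.
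\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thom's answer to the Steenrod problem has two halves \cite{Thom}. A homology class is carried by a closed oriented manifold precisely when it lifts to bordism, and obstruction theory locates the degrees in which a lift always exists. Annala and Shin \cite{AS} transported the problem to algebraic geometry. In this article we prove counterparts of both halves of Thom's answer in their setting.

Let $k$ be a field of characteristic exponent $e$. Write $H^{*,*}_\mot$ for the motivic cohomology of Elmanto--Morrow \cite{EM} and Kelly--Saito \cite{KS}, and put $\CH^n(X)=H^{2n,n}_\mot(X;\Zb)$. A projective derived-lci morphism $f\colon V\to X$ of relative virtual dimension $-n$ has a class $f_!(1_V)\in\CH^n(X)$. We call linear combinations of such classes \emph{geometric}, here and in other oriented theories.

\begin{quest}[Annala--Shin]
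Let $R$ be a commutative ring. Is every class in $H^{2n,n}_\mot(X;R)$ geometric?
\end{quest}

For smooth $X$ and $R=\Zb[e^{-1}]$, alterations show that the answer is yes. The main theorem of \cite{AS} is that the answer can be no for singular $X$. For each prime $l$ invertible in $k$, they exhibit a non-geometric $l$-torsion class of codimension two on a reducible affine scheme of dimension at least $2l+2$. Annala and Elmanto \cite{AE} later gave a counterexample at the characteristic. We find the exact boundary between the two answers.

\begin{thm}[Main theorem]\label{thm:main}
Let $R$ be a commutative $\Zb[e^{-1}]$-algebra, and let $n,d\ge0$. Every class in $H^{2n,n}_\mot(X;R)$ is geometric, for every quasi-projective $k$-scheme $X$ of dimension $d$, if and only if one of the following holds:
\begin{enumerate}
\item $n=0$ or $n\ge d$;
\item $0<n<d$, the ring $R$ is torsion-free, and either $n=1$ or $(d-n)!\in R^\times$.
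\end{enumerate}
\end{thm}

For example, in characteristic zero the integral Steenrod property holds in codimensions $0$, $1$, $d-1$ and $d$, and can fail in every other one. In particular it holds for all quasi-projective schemes of dimension at most three. With $\Zb_{(l)}$-coefficients, for $l$ invertible in $k$, the smallest dimension of a counterexample is $l+2$.

The counterexamples are normal projective toric varieties, and they need no assumption on the characteristic.

\begin{thm}\label{thm:toric}
Let $d\ge4$, let $N$ be the product of the primes $l\le d-2$, and let $X_d=\Pb^d/\mu_N$, where $\mu_N$ scales the first two coordinates. Let $2\le n\le d-2$, and let $R$ be a torsion-free ring in which $(d-n)!$ is not invertible. Then $H^{2n,n}_\mot(X_d;R)$ contains a class that is not geometric.
\end{thm}

\subsection{Relation to algebraic cobordism}

The positive part of Theorem~\ref{thm:main} comes from a description of all geometric classes. Let $\Lb=\bigoplus_{j\ge0}\Lb_j$ be the Lazard ring. The rational splitting of the algebraic cobordism spectrum gives a Chern character
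\[
\ch\colon \MGL^{2n,n}_\cdh(X)\otimes\Qb\xrightarrow{\ \sim\ }\bigoplus_{j\ge0}\Lb_j\otimes H^{2n+2j,n+j}_\cdh(X;\Qb).
\]
We call a cobordism class \emph{admissible} if its Chern character lies in the image of $\bigoplus_j\Lb_j\otimes\CH^{n+j}(X)\otimes\Qb$. In positive characteristic every class is admissible.

\begin{thm}[Motivic Thom criterion]\label{thm:thom}
Let $X$ be a quasi-projective $k$-scheme.
\begin{enumerate}
\item A class in $\MGL^{2n,n}_\cdh(X)[e^{-1}]$ is geometric if and only if it is admissible.
\item A class in $\CH^n(X)[e^{-1}]$ is geometric if and only if its image in cdh-local motivic cohomology lifts to an admissible class in $\MGL^{2n,n}_\cdh(X)[e^{-1}]$.
\end{enumerate}
The same holds with $\Zb_{(l)}$ in place of $\Zb[e^{-1}]$, for every prime $l$ invertible in $k$.
\end{thm}

That geometric classes lift to $\MGL_\cdh$ is the observation behind the examples of \cite{AS}. What we add is the converse. It is conjectured in \cite[\S1.3]{AS} that Annala's geometrically defined cobordism ring is the Chow line of an algebraic cobordism spectrum; for smooth varieties in characteristic zero this rests on Levine's theorem \cite{Levine}. In characteristic $p$, Theorem~\ref{thm:thom}(1) says that the cycle map $\underline{\Omega}^n(X)[p^{-1}]\to\MGL_\cdh^{2n,n}(X)[p^{-1}]$ of \cite{AS} is surjective for every quasi-projective $X$, however singular.

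\begin{rem}
Admissibility is a genuine condition in characteristic zero. If $X_\red$ is smooth and carries a line bundle no positive power of which extends to $X$, then the first Chern class of that bundle is not admissible.
\end{rem}

\subsection{Structure of the argument}

Theorem~\ref{thm:toric} follows from a congruence in $K$-theory (Section~\ref{sect:toric}). To realize an admissible cobordism class, we proceed as follows.
\begin{enumerate}
\item Gabber's alterations, a derived blowup and a Jouanolou device replace $X$ by an affine derived scheme $T$, whose reduction maps to a union of smooth affine varieties.
\item On that union, the class is induced by a morphism to an affine quadric, by the theorem of Asok--Hoyois--Wendt. As in Voevodsky's framed correspondences, this gives a cycle which is an open and closed part of a zero locus.
\item The cycle must be brought back from $T$ to $X$. This is the main difficulty, because geometric classes do not descend along affine bundles. We show in Section~\ref{sect:descent} that a smaller group of classes, built from $K$-theory classes that extend rationally over the boundary, does descend. In Section~\ref{sect:realize} we use admissibility to place our cycle in that group.
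\end{enumerate}
Section~\ref{sect:range} deduces the main theorem by obstruction theory. The use of derived blowups to reach cdh-local statements is modelled on Kerz--Strunk--Tamme \cite{KST}. Presenting cycles as pushforwards of Chern classes is in the spirit of Koll\'ar--Voisin \cite{KV} and Huang \cite{Huang}, who treat smooth varieties.

\subsection{Conventions}

Schemes are classical unless called derived. All derived schemes are quasi-projective over $k$, and fibre products and zero loci are derived. A \emph{divisor} on a derived scheme is the zero locus of a section of a line bundle. The bundle $\Pb(\Ec)$ parametrizes lines in $\Ec$. Outside Section~\ref{sect:toric}, $l$ is a prime invertible in $k$.

\section{Background and preliminary results}

This section states the results that we take from the literature, and draws a few consequences from them.

\subsection{Gysin maps}

By \cite[\S2.3]{AS}, building on Tang \cite{Tang}, motivic cohomology and the other oriented theories below have pushforwards along projective derived-lci morphisms. These are functorial, satisfy base change and the projection formula, and commute with orientation preserving ring maps. The class of the zero locus of a section of a vector bundle is its top Chern class. It follows that geometric classes form a subring, stable under pullbacks and these pushforwards, which contains the first Chern classes of line bundles. In $\CH^*$ it contains all Segre classes, and hence all Chern classes.

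\subsection{Motivic cohomology of singular schemes}

The following is contained in \cite[\S1]{EM} and \cite{BEM}; for (4) see also \cite{Bouis}.

\begin{thm}\label{thm:EM}
Let $X$ be a finite type $k$-scheme of dimension $d$.
\begin{enumerate}
\item Motivic cohomology satisfies Zariski descent and the projective bundle formula. Moreover $H^{0,0}_\mot(X;R)=H^0(X,R)$ and $\CH^1(X)=\mathrm{Pic}(X)$.
\item If $e>1$, the cdh-sheafification map $\Zb(j)^\mot(X)\to\Zb(j)^\cdh(X)$ is an equivalence after inverting $e$. If $e=1$, its cofibre is the rational complex
\[
\cofib\big(R\Gamma(X,L\Omega^{<j}_{-/\Qb})\to R\Gamma_\cdh(X,\Omega^{<j}_{-/\Qb})\big)[-1].
\]
\item $H^{i,j}_\mot(X;\Zb)$ and $H^{i,j}_\cdh(X;\Zb)$ vanish for $i>j+d$.
\item There is a natural splitting $K(X)_\Qb\simeq\bigoplus_j\Qb(j)^\mot(X)[2j]$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:comparison}
Let $X$ be a quasi-projective scheme of dimension $d$. The map
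\[
\CH^n(X)[e^{-1}]\to H^{2n,n}_\cdh(X;\Zb[e^{-1}])
\]
is surjective for $n\ge d$. For every $n$, its kernel consists of geometric classes.
\end{lem}
\begin{proof}
We may assume that $e=1$ and $n\ge1$. The maps $H^d(X,\Omega^i_{-/\Qb})\to H^d_\cdh(X,\Omega^i_{-/\Qb})$ are surjective \cite[Proposition~2.6]{CHW}, and both topologies have cohomological dimension at most $d$. By the Hodge filtration, the complex in Theorem~\ref{thm:EM}(2) therefore lies in cohomological degrees at most $j+d-1$. This proves the first claim.

The presheaf $\Omega^\infty K$ on affine schemes is left Kan extended from smooth ones \cite[Appendix~A]{EHKSY}. Hence pointed maps from it to $\Omega^\infty(\Zb(n)^\mot[2n])$ are classified by reduced classes in $H^{2n,n}(\Zb\times\mathrm{BGL})$, and likewise rationally. The projection $K\to\Qb(n)^\mot[2n]$ is additive and non-zero, so a non-zero multiple of it is the $n$th power sum of the Chern roots. This multiple thus lifts to a map
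\[
p_n\colon\Omega^\infty K\to\Omega^\infty(\Zb(n)^\mot[2n]).
\]
Pass to the fibres of the cdh-sheafification maps on both sides. For $K$ and for $\Zb(n)^\mot$ these fibres are rational \cite[\S1.2]{EM}, so they are unchanged by rationalization. By Theorem~\ref{thm:EM}(4), the induced map of fibres is surjective on $\pi_0$. Every class in the kernel is therefore $p_n(\xi)$ for some $\xi\in K_0(X)$, which is a polynomial in Chern classes.
\end{proof}

\subsection{Cdh-local algebraic cobordism}\label{subsect:MGL}

For $E\in\SH(k)$ and $\pi\colon X\to\mathrm{Spec}(k)$, the groups $E^{*,*}_\cdh(X)$ are represented by $\pi^*E\in\SH(X)$. They are homotopy invariant and satisfy cdh descent \cite{Cisinski}. In particular they depend only on $X_\red$, also for derived $X$. We abbreviate
\[
M^n(X)=\MGL^{2n,n}_\cdh(X)_{(l)}.
\]
The \emph{degree} of a class in $M^0(X)$ is its image in $H^0(X,\Zb_{(l)})$.

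We use the following consequences of the Hopkins--Morel--Hoyois theorem and of Spitzweck's computation of slices \cite[\S8]{Hoyois}. The ring $M^*(k)$ is $\Lb_{(l)}$. It is generated by projective spaces and Milnor hypersurfaces, so it consists of geometric classes. The $j$th slice of $\MGL_{(l)}$ is $\Sigma^{2j,j}H\Zb_{(l)}\otimes\Lb_j$, and the effective cover $f_j\MGL_{(l)}$ is $j$-connective. The summand $\BP$ of $\MGL_{(l)}$ has the same zeroth slice, and its $j$th slice vanishes unless $l-1$ divides $j$. Rationally, both spectra are the sums of their slices.

\begin{lem}\label{lem:bounded}
For each $X$ there is an integer $c$ such that $E^{a,b}_\cdh(X)=0$ whenever $E\in\SH(k)[e^{-1}]$ is $j$-connective and $a-b+j>c$. In particular, $M^n(X)=0$ for $n>c$, and classes of degree zero in $M^0(X)$ are nilpotent.
\end{lem}
\begin{proof}
The category $\SH(k)[e^{-1}]$ is generated by dualizable objects, and $\pi_*1$ is compact in it (\cite[\S2.4]{BD}, \cite[\S3]{EK}). Hence $\pi_*\pi^*E\simeq\pi_*1\otimes E$, and $\pi_*1$ is bounded below. For the last claim, the $j$th power of a class of degree zero lifts to $f_j\MGL_{(l)}$.
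\end{proof}

For $j\ge1$, let $p_j\colon K_0(X)\to M^j(X)$ be the $j$th power sum of the Chern roots. It is additive, and $p_j(\Ls)=c_1(\Ls)^j$ for a line bundle $\Ls$. Let $F$ be the universal formal group law, and put
\[
\Phi_j(\lambda,\nu)=\frac{\lambda^j-(\lambda-_F\nu)^j}{\nu}\in\Lb[[\lambda,\nu]].
\]
Modulo $\nu$ and $\Lb_{>0}$, this series is $j\lambda^{j-1}$. We need the following case of Riemann--Roch without denominators.

\begin{lem}\label{lem:RR}
Let $i\colon V\hook Y$ be a divisor on a derived scheme, with normal bundle $\Ns$, and let $\Ls$ be a line bundle on $V$. Then $p_j(i_*\Ls)=i_!\Phi_j(c_1(\Ls),c_1(\Ns))$.
\end{lem}
\begin{proof}
If $\Ls$ extends to $Y$, then $i_*\Ls=\Ls-\Ls(-V)$, and the claim is the projection formula. In general, let $Y'$ be the derived blowup of $Y\times\Pb^1$ along $V\times\infty$. It contains the divisor $V\times\Pb^1$. Let $\delta\in M^j(Y')$ be the difference of the two sides for this divisor.

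The fibre of $Y'$ over $\infty$ is the sum of two divisors. One is disjoint from $V\times\Pb^1$, and the other is $\Pb(\Ns\oplus\Oc)$, to which $\Ls$ extends. So $\delta$ restricts to zero on both, and it annihilates their classes. By the formal group law it annihilates the class of the fibre $Y$ over $0$. Pushing forward to $Y$ gives $\delta|_Y=0$.
\end{proof}

\subsection{Affine quadrics and alterations}

For $r\ge2$, let $Q=Q_{2r}$ be the quadric $\sum_{i=1}^r a_ib_i=z(1-z)$, pointed at $(a,b,z)=(0,0,1)$. Let $Z\subset Q$ be the subvariety $a=z=0$. It is open and closed in the zero locus of $a=(a_1,\dots,a_r)$. Put $Q_\bullet(W)=\mathrm{Hom}(W\times\Delta^\bullet,Q)$, where $\Delta^\bullet$ denotes the algebraic simplices.

\begin{thm}[\cite{ADF,AHW,Asok}]\label{thm:quadric}
Let $W$ be a smooth affine $k$-scheme.
\begin{enumerate}
\item $Q$ is motivically equivalent to the sphere $S^{2r,r}$, and $[Z]$ corresponds to the canonical generator of its reduced cohomology.
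\item $Q=\SO_{2r+1}/\SO_{2r}$, and the torsor $\SO_{2r+1}\to Q$ is Zariski locally trivial.
\item Nisnevich locally trivial $\SO_{2r}$-torsors on $W\times\Ab^m$ are pulled back from $W$.
\item $Q_\bullet(W)$ is weakly equivalent to the motivic mapping space from $W$ to $Q$.
\end{enumerate}
\end{thm}

\begin{thm}[Gabber, {\cite[Theorem~2.1]{IT}}]\label{thm:gabber}
Let $Y$ be an integral quasi-projective scheme over a perfect field, and let $X\subsetneq Y$ be closed. There is a projective alteration $Y'\to Y$ of degree prime to $l$, with $Y'$ smooth and connected, such that the reduced preimage of $X$ is a strict normal crossing divisor.
\end{thm}

\section{Toric counterexamples to the motivic Steenrod problem}\label{sect:toric}

In this section we prove Theorem~\ref{thm:toric}. The prime $l$ may equal the characteristic.

Put $m=d-2$. The variety $X=X_d$ is the join of the $N$th Veronese embeddings of $\Pb^1$ and $\Pb^m$. It contains these two spaces as disjoint subvarieties, and we write $a$ and $b$ for their hyperplane classes.

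\begin{lem}\label{lem:toricclass}
For $n\ge2$, there is a class $x\in\CH^n(X)$ with $x|_{\Pb^m}=Nb^n$.
\end{lem}
\begin{proof}
The open sets $X-\Pb^m$ and $X-\Pb^1$ cover $X$, and they retract onto $\Pb^1$ and $\Pb^m$ respectively. On their intersection $Na=c_1(\Oc_X(1))=Nb$, so $Nb^n=Na^n=0$. By Zariski descent, the classes $0$ and $Nb^n$ glue.
\end{proof}

\begin{lem}\label{lem:congruence}
Let $l$ be a prime, and let $2\le n\le d-l$. If $x\in\CH^n(X)$ is geometric and $x|_{\Pb^m}=cb^n$, then $lN$ divides $c$.
\end{lem}
\begin{proof}
We may assume that $x=f_!(1_V)$. Put $\xi=[f_*\Oc_V]\in K_0(X)$, and write
\[
K_0(\Pb^1\times\Pb^m)=\Zb[\alpha,\beta]/(\alpha^2,\beta^{m+1}),\qquad 1+\alpha=\Oc(1,0),\quad 1+\beta=\Oc(0,1).
\]
By Grothendieck--Riemann--Roch for derived-lci morphisms \cite[\S5]{Annala}, the Chern character of $\xi$ is $x$ plus terms of higher codimension. Hence $\xi|_{\Pb^1}=0$, and $\xi'=\xi|_{\Pb^m}$ is $c\beta^n$ plus higher powers of $\beta$.

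The bundle $\Pb(\Oc(-N,0)\oplus\Oc(0,-N))$ over $\Pb^1\times\Pb^m$ maps to $X$, and its two obvious sections map to $\Pb^1$ and $\Pb^m$ by the projections. By the projective bundle formula, the restrictions of a $K$-theory class to these sections differ by a multiple of $\Oc(0,N)-\Oc(N,0)$. Thus, with $\varphi=(1+\beta)^N-1$,
\[
\xi'=(\varphi-N\alpha)(u+\alpha v)
\]
for some $u,v\in\Zb[\beta]/(\beta^{m+1})$. This means that $\xi'=\varphi u$ and $Nu=\varphi v$.

It follows that $N\xi'=\varphi^2v$. As $\varphi=N\beta+\cdots$ and $n\le m$, we get $v=(c/N)\beta^{n-2}+\cdots$. The prime $l$ divides $N$ exactly once, so modulo $l$ the element $\varphi$ is $\beta^l$ times a unit. We also have $\varphi v\equiv0$ modulo $l$. Since $n-2+l\le m$, this forces $l$ to divide $c/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Choose a prime $l\le d-n$ that is not invertible in $R$. By Lemma~\ref{lem:congruence}, geometric classes restrict into $lNR\cdot b^n$ on $\Pb^m$. As $R$ is torsion-free, $N\notin lNR$. So the class of Lemma~\ref{lem:toricclass} is not geometric.
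\end{proof}

\section{Descending cycles along affine bundles}\label{sect:descent}

We now introduce a group of cobordism classes, membership in which can be tested on an affine scheme. In this section $k$ is infinite.

\subsection{Tame classes}

A \emph{pair} $(\bar Y,Y)$ is a derived scheme $\bar Y$ with a divisor $H$, where $Y=\bar Y-H$. We do not ask $\bar Y$ to be proper. A morphism of pairs is a morphism $\bar Y'\to\bar Y$ that carries $Y'$ into $Y$.

\begin{defn}
A class $\eta\in K_0(Y)$ is \emph{tame} if a non-zero multiple of it is restricted from $K_0(\bar Y)$. Let $G(\bar Y,Y)\subset M^*(Y)$ be the $\Zb_{(l)}$-span of the classes
\[
f_!(p_i(\eta)),\qquad i\ge1,
\]
where $f\colon V\to Y$ is the restriction of a projective derived-lci morphism $\bar V\to\bar Y$, and $\eta\in K_0(V)$ is tame for the pair $(\bar V,V)$.
\end{defn}

The group $G(\bar Y,Y)$ is stable under multiplication by geometric classes on $\bar Y$, and under pushforward along projective derived-lci morphisms $\bar Y\to\bar Y_1$ for which $Y$ is the preimage of $Y_1$. A line bundle $\Ls$ is tame if some power $\Ls^N$, $N>0$, extends to $\bar Y$. Indeed, $[\Ls]-1$ is nilpotent, so $[\Ls]$ is rationally a polynomial in $[\Ls^N]$.

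\begin{lem}\label{lem:extend}
Let $(\bar V,V)$ be a pair, and let $\Ec$ be a vector bundle of constant rank on $V$ whose class is restricted from $K_0(\bar V)$. There is a projective derived-lci morphism $\bar V'\to\bar V$, which is an equivalence over $V$, such that $\Ec$ extends to a vector bundle on $\bar V'$.
\end{lem}
\begin{proof}
By the theorem of Thomason--Trobaugh and Neeman \cite{TT,Neeman}, the hypothesis implies that $\Ec$ extends to a perfect complex $\Fc$. Let $[b,a]$ be its Tor-amplitude, in homological degrees.

Suppose that $b<0$, and let $j\colon V\hook\bar V$ be the inclusion. As $j$ is affine, the fibre of $\Fc\to j_*\Ec$ surjects onto $\Fc$ on $\pi_b$. By ampleness, there are a vector bundle $\Gc$ and a map $\Gc[b]\to\Fc$ that is surjective on $\pi_b$ and factors through this fibre. The map is null on $V$, so for $q\gg0$ it factors through $(\Gc/\Gc(-qH))[b]$. The cofibre of the resulting map to $\Fc$ is an extension of $\Ec$ with amplitude in $[b+1,\max(a,b+2)]$.

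Repeating this step, we make $\Fc$ connective. We then apply the same step to $\Fc^\vee$, as long as $b\le-2$, and dualize back. Now $\Fc$ has amplitude in $[0,1]$, so it is the cofibre of a map of vector bundles $\Fc_1\to\Fc_0$. On the Grassmannian of quotients of $\Fc_0$ having the rank of $\Ec$, let $\bar V'$ be the zero locus of the map from $\Fc_1$ to the universal quotient. Over $V$ this is the Grassmannian of full rank quotients of $\Ec$, which is $V$. The universal quotient extends $\Ec$.
\end{proof}

\subsection{Reduction to line bundles}

The following surface is used here and again in Section~\ref{sect:realize}.

\begin{cons}\label{cons:surface}
For $N\ge1$, let $S=S_N\to\Pb^1$ be the Hirzebruch surface with disjoint sections $C_0$ and $C_1$ of self-intersections $-N$ and $N$. Let $m_i$ be the canonical section of $\Oc(C_i)$, let $\Bs$ be the pullback of $\Oc_{\Pb^1}(1)$, and put $\tau=c_1(\Bs)$. For a rational point $s\in C_1$ we have
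\begin{equation}\label{eq:surface}
\Bs^N\cong\Oc(C_1-C_0),\qquad [C_1]\cdot\tau=[s],\qquad [C_1]^2=N[s]\quad\text{in }M^2(S).
\end{equation}
\end{cons}

\begin{prop}\label{prop:lines}
Fix $j\in\{1,2\}$. Then $G(\bar Y,Y)$ is spanned by the classes $f_!(c_1(\Ls)^j)$, with $f$ as above and $\Ls$ a tame line bundle.
\end{prop}
\begin{proof}
We use a spectral cover of $S$. Consider a generator $f_!(p_i(\eta))$, with $\bar V$ connected. After multiplying $\eta$ by an integer prime to $l$, some $l^a\eta$ is restricted from $\bar V$. Write $\eta$ as a difference of two vector bundles, the second being a sum of powers of an ample line bundle of $\bar V$. By additivity, we may assume that $\eta=[\Ec]$ for a vector bundle $\Ec$. Its rank is constant, because $l^a[\Ec]$ extends.

Put $N=l^{a+1}$, $S=S_N$ and $\As=\Bs(C_0)$. Then $\mu=m_1m_0^{N-1}$ is a section of $\As^N$. On $V\times S$, the bundle
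\[
\Ec'=\bigoplus_{t=0}^{N-1}\Ec\boxtimes\As^{-t}
\]
carries the companion matrix $u\colon\Ec'\to\Ec'\otimes\As$, with $u^N=\mu$. If $\alpha=[\As^{-1}]-1$, then $\alpha^3=0$, and so
\[
[\Ec']=[\Ec]\cdot\Big(N+\tbinom N2\alpha+\tbinom N3\alpha^2\Big).
\]
The three coefficients are divisible by $l^a$, so this class extends to $\bar V\times S$. By Lemma~\ref{lem:extend}, $\Ec'$ extends to a vector bundle $\bar\Ec'$ on a modification of $\bar V\times S$. For $q\gg0$, the map $u$ extends to $\bar\Ec'\to\bar\Ec'\otimes\As(qH)$.

Let $\bar W\subset\Pb(\bar\Ec')$ be the zero locus of the induced map
\[
\Oc(-1)\to(\bar\Ec'/\Oc(-1))\otimes\As(qH).
\]
It is projective and derived-lci over $\bar V$. Let $g\colon W\to V$ be its restriction, and put $h=c_1(\Oc(-1))$. On the truncation $W_\cl$, the map $u$ acts on $\Oc(-1)$ by a section $\epsilon$ of $\As$ with $\epsilon^N=\mu$. Use $\epsilon$ to glue $\As$ away from $C_0$ with $\Oc$ away from $C_1$. This gives a line bundle $\Ls$ on $W_\cl$ with $\Ls^N\cong\Oc(C_1)$. As $N$ is invertible in $k$, the stack of $N$th roots of $\Oc(C_1)$ is \'etale over $W$, so $\Ls$ extends to such a root on $W$. In particular $\Ls$ is tame.

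Put $\lambda=c_1(\Ls)$. We claim that
\begin{equation}\label{eq:conversion}
g_!(\lambda\tau h^i)=g_!(\lambda^2h^i)=p_i(\Ec).
\end{equation}
This will finish the proof, since $\tau$ and $h$ are first Chern classes on $\bar W$ and can be absorbed by passing to zero loci.

The construction of $W$ and $\lambda$ from $(V,\Ec)$ commutes with base change. Hence it suffices to check \eqref{eq:conversion} when $V$ is the product of a Grassmannian and a projective space. Then $M^*(V)$ is torsion-free, and we may compute rationally. We have $\lambda=[C_1]/N$ modulo $[C_1]^2$, so \eqref{eq:surface} gives $\lambda\tau=\lambda^2=[s]/N$. The fibre of $W$ over $s$ is the zero locus of a vertical vector field on $\pi\colon\Pb(\Ec^{\oplus N})\to V$. Thus
\[
g_!([s]\,h^i)=\pi_!\big(c_{\mathrm{top}}(T_\pi)\,h^i\big)=p_i(\Ec^{\oplus N})=Np_i(\Ec).
\]
For the middle equality, split the bundle into lines and use the vector field of a diagonal matrix with distinct entries. Its zero locus is the disjoint union of the coordinate sections.
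\end{proof}

Taking $H$ empty and $j=1$, we see that $G(X,X)$ consists of geometric classes.

\subsection{Covers}

\begin{defn}
A \emph{cover} is a composite of morphisms of pairs $\pi\colon(\bar Y',Y')\to(\bar Y,Y)$ of the following two types.
\begin{itemize}
\item[(P)] The morphism $\pi$ is projective and derived-lci, $Y'=\pi^{-1}(Y)$, and for some geometric class $w$ on $\bar Y'$ the class $\pi_!(w)\in M^0(Y)$ has constant degree prime to $l$.
\item[(A)] The morphism $\pi$ is a $\Pb^1$-bundle with a section, and $Y'$ is the complement of that section in $\pi^{-1}(Y)$.
\end{itemize}
\end{defn}

Covers are stable under base change along morphisms of pairs. Projective bundles are of type (P), and so are projective alterations of degree prime to $l$ between smooth varieties.

\begin{prop}\label{prop:descent}
Let $\pi\colon(\bar Y',Y')\to(\bar Y,Y)$ be a cover, and let $y\in M^n(Y)$. If $\pi^*y\in G(\bar Y',Y')$, then $y\in G(\bar Y,Y)$.
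\end{prop}
\begin{proof}
For type (P), the class $\pi_!(w)\,y=\pi_!(w\cdot\pi^*y)$ lies in $G(\bar Y,Y)$. By Lemma~\ref{lem:bounded}, $\pi_!(w)$ is invertible on $Y$, and its inverse is a polynomial in $\pi_!(w)$. This proves the claim.

For type (A), write $\bar Y'=\Pb(\Fc)$ for an extension $\Ns\to\Fc\to\Oc$, with section $\Pb(\Ns)$. Then $Y'\to Y$ is the torsor of splittings of this extension. The diagonal $Y'\hook\bar Y'\times_{\bar Y}Y'$ is the zero locus of $\Oc(-1)\to\Fc\to\Ns$, the second map being the universal splitting. So it is a divisor with normal bundle $\Ns$, and its line bundle $\Ns(1)$ is pulled back from the first factor. Put $\nu=c_1(\Ns)$, and let $I$ be the ideal of $\Lb_{(l)}[\nu]$ generated by $\nu$ and $\Lb_{>0}$.

Choose $j\in\{1,2\}$ with $j+1$ prime to $l$. Let $f_!(\lambda^j)$ be a generator of $G(\bar Y',Y')$ as in Proposition~\ref{prop:lines}, where $f\colon V\to Y'$ and $\lambda=c_1(\Ls)$. Let $V_1\subset\bar V$ be the preimage of $Y$, so that $g\colon V_1\to Y$ is projective and derived-lci. Let $\rho\colon V_2=V_1\times_YY'\to V_1$ be the projection. The graph of $f$ is a divisor $i\colon V\hook V_2$, pulled back from the diagonal.

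Since $\Ls$ is tame, $[\Ls]-1$ is rationally the restriction of some $\bar\eta\in K_0(\bar V)_\Qb$. By the projection formula,
\[
i_*([\Ls]-1)=\rho^*\big(\bar\eta\cdot(1-[\Ns(1)]^{-1})\big)\quad\text{in }K_0(V_2)_\Qb.
\]
Mod $l$ $K$-theory of derived $k$-schemes is $\Ab^1$-invariant (\cite{Weibel}, \cite{Tabuada}) and satisfies Zariski descent. Hence $\rho^*\colon K(V_1)_{(l)}\to K(V_2)_{(l)}$ has rational fibre, and it forms a cartesian square with its rationalization. We obtain a class $\kappa\in K_0(V_1)_{(l)}$ with $\rho^*\kappa=i_*([\Ls]-1)$, which is rationally restricted from $\bar V$. Thus $g_!(p_{j+1}(\kappa))\in G(\bar Y,Y)$. By base change and Lemma~\ref{lem:RR},
\[
\pi^*g_!(p_{j+1}(\kappa))=f_!\big(\Phi_{j+1}(\lambda,\nu)-\Phi_{j+1}(0,\nu)\big).
\]
The right side is $(j+1)f_!(\lambda^j)$ plus a combination of the classes $f_!(\lambda^t)$, $t\ge1$, with coefficients in $I$. We have shown that
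\[
G(\bar Y',Y')\subset\pi^*G(\bar Y,Y)+I\cdot G(\bar Y',Y').
\]
The first summand is stable under $I$, so we may replace $I$ by any of its powers. By Lemma~\ref{lem:bounded}, $I^t\cdot M^*(Y')$ vanishes in degree $n$ for $t\gg0$. As $\pi^*\colon M^*(Y)\to M^*(Y')$ is an isomorphism, the claim follows.
\end{proof}

Jouanolou's trick can be carried out with covers.

\begin{lem}\label{lem:jouanolou}
Every pair $(\bar Y,Y)$ has a cover $(\bar J,J)$ such that $J$ is affine and $\bar J\to\bar Y$ is a tower of projective bundles.
\end{lem}
\begin{proof}
There is an affine morphism $\bar Y\to\Pb^a$, and $Y\hook\bar Y$ is affine. By base change, it suffices to treat $(\Pb^a,\Pb^a)$. The variety of complete flags in $k^{a+1}$ is a cover of it. Choose a reduced word $s_{i_1}\cdots s_{i_m}$ for the longest permutation. Let $\bar J$ be the Bott--Samelson variety of chains of flags $(F^0,\dots,F^m)$ in which $F^t$ and $F^{t-1}$ agree outside dimension $i_t$. Each step is a $\Pb^1$-bundle with the section $F^t=F^{t-1}$. By the Bruhat decomposition, the complement $J$ of these sections is the variety of pairs of opposite flags. This is the quotient of $\mathrm{GL}_{a+1}$ by a maximal torus, which is affine.
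\end{proof}

\section{Realizing cobordism classes by derived-lci morphisms}\label{sect:realize}

In this section we prove that a class in $M^n(X)$ is geometric as soon as a multiple of it comes from a smooth variety. Until Theorem~\ref{thm:realize}, the field $k$ is infinite and perfect.

\subsection{A model built from smooth affine varieties}

\begin{cons}\label{cons:model}
Let $D=D_1\cup\dots\cup D_s$ be a strict normal crossing divisor in a smooth affine variety $U$. For non-empty $I\subset\{1,\dots,s\}$, put $D_I=\bigcap_{i\in I}D_i$, and let $\Delta^I\subset\Delta^{s-1}$ be the face spanned by $I$. Let $\Dc$ be the colimit of the $D_I$ in motivic spaces, and let
\[
D^\Delta=\bigcup_I D_I\times\Delta^I\subset U\times\Delta^{s-1}
\]
with its reduced structure. A point $(x,\lambda)$ lies in $D^\Delta$ exactly when $x\in D_i$ for all $i$ with $\lambda_i\ne0$. By descent for closed covers and homotopy invariance,
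\begin{equation}\label{eq:model}
M^*(D^\Delta\times W)\cong M^*(D\times W)\cong M^*(\Dc\times W)
\end{equation}
for every smooth $W$.
\end{cons}

\begin{lem}\label{lem:model}
Let $X\subsetneq Y$ be a closed subscheme of a smooth connected quasi-projective variety. There exist
\begin{enumerate}
\item a pair $(\bar U,U)$ over $Y$, with $\bar U$ smooth and connected and $U$ affine, such that the reduced preimage $D\subset U$ of $X$ is a strict normal crossing divisor;
\item a cover $(\bar T,T)\to(X,X)$ with $T$ affine;
\item a morphism $(\bar T,T)\to(\bar U,U)$ over $Y$ such that $T_\red\to U$ lifts to $D^\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Theorem~\ref{thm:gabber} and Lemma~\ref{lem:jouanolou} give a cover $(\bar U,U)\to(Y,Y)$ as in (1). Let $\bar D_1,\dots,\bar D_s$ be the components of the reduced preimage of $X$ in $\bar U$, with equations $f_i$. Let $(\bar X_1,X_1)\to(X,X)$ be the base change of this cover.

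On the bundle $\Pb(\bigoplus_i\Oc(-\bar D_i))$ over $\bar X_1$, with homogeneous coordinates $t_i$, impose the $s-1$ linear equations
\[
t_1f_1=t_2f_2=\dots=t_sf_s.
\]
Their zero locus $\bar X_2$ has degree one over $\bar X_1$, so it is a cover. At each of its points some $f_i$ vanishes, and hence all the products $t_if_i$ vanish. So the open sets $\{t_i\ne0\}$, which cover $\bar X_2$, map into the $\bar D_i$.

Apply Lemma~\ref{lem:jouanolou} once more to obtain $(\bar T,T)$. As $T_\red$ is affine, it carries functions $\lambda_i$ with $\sum\lambda_i=1$ such that $\lambda_i$ vanishes wherever $t_i$ does. These define the lift to $D^\Delta$.
\end{proof}

\subsection{From cobordism classes to morphisms of schemes}

We first pass from cobordism to cohomotopy. Below, $P$ is a projective bundle over a Grassmannian. Thus $M^*(P)$ is a free $\Lb_{(l)}$-module spanned by geometric classes, the K\"unneth formula holds for $P$, and the intersection pairing on $M^*(P)$ is perfect. We write $\pr_!$ for integration over $P$.

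\begin{lem}\label{lem:cohomotopy}
Let $\Xc$ be a pointed motivic space which is a finite colimit of smooth varieties, and let $\zeta\in\MGL^{2c,c}(\Xc)$ be a reduced class. There are $P$ as above, a class $w\in M^*(P)$, and a pointed motivic map $\psi\colon\Xc\wedge P_+\to Q_{2r}$ for some $r\ge2$, such that $\zeta=\pr_!(w\cdot\psi^*[Z])$ in $M^c(\Xc)$.
\end{lem}
\begin{proof}
The spectrum $\MGL$ is a filtered colimit of shifted Thom spectra over Grassmannians. By compactness, $\zeta$ factors through a shift of one of them. By Atiyah duality \cite{Riou}, the dual of that term is a shift of $\Th(-\Ec-T)$, where $\Ec$ is the tautological subbundle and $T$ is the tangent bundle. Let $\Gc=\Oc^b/\Ec$ be the tautological quotient. Modulo trivial bundles, $-\Ec-T$ has the same $K$-theory class as the vector bundle
\[
\Fc=\Gc\oplus\mathrm{End}(\Ec)\oplus(\Gc^\vee)^{\oplus b}.
\]
Thus the factorization is adjoint to a stable map $\Xc\wedge\Th(\Fc)\to S^{2r,r}$. By compactness again, it comes from an unstable map once we add a trivial bundle to $\Fc$ and increase $r$. Let $\psi$ be its composite with the collapse map from $P=\Pb(\Fc\oplus\Oc)$ to $\Th(\Fc)$.

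The map from our Thom spectrum to $\MGL$ is a class in the $\MGL$-homology of $\Th(\Fc)$. It lifts to $P$ by the projective bundle formula, and $\zeta$ is the slant product of $\psi^*[Z]$ with the lift. Under the K\"unneth isomorphism, this slant product is given by a linear functional on $M^*(P)$. Every such functional has the form $\pr_!(w\cdot-)$.
\end{proof}

Next we represent motivic maps by morphisms, with prescribed values along the two sections of $S=S_N$. Fix a vector bundle torsor $\tilde S\to S$ with $\tilde S$ affine. Let $\tilde C_i$ be the preimage of $C_i$, and put $\tilde C=\tilde C_0\sqcup\tilde C_1$. Sections of a vector bundle torsor extend from closed subschemes of an affine scheme, so the retraction $S\to C_i$ lifts to a retraction $\rho_i\colon\tilde S\to\tilde C_i$.

\begin{lem}\label{lem:kan}
For $W$ smooth and affine, $Q_\bullet(W)$ is a Kan complex, and the restriction $Q_\bullet(W\times\tilde S)\to Q_\bullet(W\times\tilde C)$ is a Kan fibration.
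\end{lem}
\begin{proof}
Put $\SO_\bullet(W)=\SO_{2r+1}(W\times\Delta^\bullet)$. Two morphisms to $Q$ lie in one orbit exactly when their $\SO_{2r}$-torsors are isomorphic. By Theorem~\ref{thm:quadric}(2) and (3), each simplex of $Q_\bullet(W)$ therefore lies in the orbit of any one of its vertices. So the orbit of a vertex is a union of components, and it is the quotient of a simplicial group by a subgroup. Hence $Q_\bullet(W)$ is Kan, and the orbit maps are Kan fibrations.

Lifting along orbit maps reduces the second claim to the same claim for $\SO_\bullet$. Dividing by a filler of the given horn, we are left with the following problem. Let $\gamma_i\colon W\times\tilde C_i\times\Delta^m\to\SO_{2r+1}$, $i=0,1$, be trivial on a horn. We must extend them to a single map on $W\times\tilde S\times\Delta^m$ that is trivial on the horn.

Choose coordinates $t$ on $\Delta^m\cong\Ab^m$ in which the horn is the union of the coordinate hyperplanes, and a function $\chi$ on $\tilde S$ that equals $i$ on $\tilde C_i$. Omitting $W$ from the notation, an extension is
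\[
(x,t)\mapsto\gamma_0\big(\rho_0(x),(1-\chi(x))t\big)\cdot\gamma_1\big(\rho_1(x),\chi(x)t\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:oka}
Let $D\subset U$ be as in Construction~\ref{cons:model}, and let $W$ be smooth and affine. Let $\psi\colon\Dc\times\tilde S\times W\to Q$ be a motivic map, and let $\phi_C\colon U\times\tilde C\times W\to Q$ be a morphism. Assume that they are homotopic on $\Dc\times\tilde C\times W$. Then there is a morphism
\[
\phi\colon D^\Delta\times\tilde S\times W\to Q
\]
that agrees with the pullback of $\phi_C$ over $\tilde C$, and satisfies $\phi^*[Z]=\psi^*[Z]$ under \eqref{eq:model}.
\end{lem}
\begin{proof}
The simplicial sets $\Delta[I]$ form a projectively cofibrant diagram of contractible spaces. For $A$ smooth and affine, the simplicial set $E(A)$ of natural maps $\Delta[I]\to Q_\bullet(D_I\times A)$ is therefore the homotopy limit of these Kan complexes. By Theorem~\ref{thm:quadric}(4), it is the motivic mapping space from $\Dc\times A$ to $Q$. By Lemma~\ref{lem:kan}, $E(\tilde S\times W)\to E(\tilde C\times W)$ is a Kan fibration. So $\psi$ is represented by a vertex lying over the vertex given by $\phi_C$.

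This vertex is a family of morphisms $D_I\times\Delta^I\times\tilde S\times W\to Q$ that agree on intersections. In \'etale coordinates on $U\times\Delta^{s-1}$, the subvarieties $D_I\times\Delta^I$ are coordinate subspaces. Compatible functions on them therefore glue, and we obtain $\phi$.

Finally, $[Z]$ is a map from $Q$ to a homotopy invariant cdh-sheaf. The value of that sheaf on $D^\Delta\times A$ is the limit of its values on the $D_J\times\Delta^I\times A$, for $I\subset J$. The identification \eqref{eq:model} comes from contracting the simplices in this limit, so it carries the class of $\phi$ to the class of our vertex.
\end{proof}

Over a smooth base, the cycle cut out by a morphism to $Q$ can be separated from its complement even along the boundary.

\begin{lem}\label{lem:separate}
Let $(\bar W,W)$ be a pair with $\bar W$ smooth and connected and $W$ non-empty, and let $(a,b,z)\colon W\to Q$ be a morphism. There are a cover $(\bar W',W')\to(\bar W,W)$, a vector bundle $\Ec$ on $\bar W'$, a section $\bar a$ of $\Ec$, and an open and closed subset $\bar Z$ of the zero locus of $\bar a$, which restrict on $W'$ to $\Oc^r$, $a$ and $\{a=z=0\}$.
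\end{lem}
\begin{proof}
The ideals $I_0=(a,z)$ and $I_1=(a,1-z)$ are comaximal, and their product is $(a)$. Extend them to $\bar W$, blow up their sum, and divide both by the exceptional ideal. This leaves $W$ unchanged and makes the extensions comaximal. The inclusion $j$ of $W$ is still affine. Hence there is a coherent subsheaf $\Gc\subset j_*\Oc^r$, extending $\Oc^r$, that $a$ maps onto $I_0I_1$. After a further blowup outside $W$, the quotient of $\Gc$ by its torsion is locally free. Let $\Ec$ be its dual, let $\bar a$ be the induced section, and let $\bar Z$ be the vanishing set of $I_0$. Now pull back to a smooth alteration of degree prime to $l$.
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{thm:realize}
Let $X$ be a quasi-projective scheme over any field $k$, and let $y\in M^n(X)$. If a non-zero multiple of $y$ is pulled back from a smooth quasi-projective $k$-scheme $Y$, then $y$ is geometric.
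\end{thm}
\begin{proof}
There is an infinite perfect extension of $k$ that is a union of finite extensions of degree prime to $l$. If $y$ becomes geometric over it, then by continuity it does so over one of the finite extensions, and we can push forward. So we may assume that $k$ is infinite and perfect. We may also assume that $X$ and $Y$ are connected and, after multiplying $Y$ by an open subset of a projective space, that $X\subsetneq Y$ is closed. Finally, we may take $y$ integral, with
\[
Ny=y'|_X,\qquad y'\in\MGL^{2n,n}(Y),\quad N\ge1.
\]
Take $(\bar U,U)$, $D$ and $(\bar T,T)$ from Lemma~\ref{lem:model}, and put $S=S_N$. By Propositions~\ref{prop:lines} and~\ref{prop:descent}, it suffices to show that $y|_T\in G(\bar T,T)$.

\emph{Step 1: a cohomotopy class.} Consider $y\times[C_1]$ on $\Dc\times S$. It vanishes on $\Dc\times C_0$. On $\Dc\times C_1$ it restricts to $y\times N\tau=y'\times\tau$, which is pulled back from $U\times C_1$. It therefore extends to a reduced class on the homotopy colimit $\Xc$ of
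\[
*\longleftarrow\Dc\times C_0\longrightarrow\Dc\times S\longleftarrow\Dc\times C_1\longrightarrow U\times C_1.
\]
Apply Lemma~\ref{lem:cohomotopy} to obtain $P$, $w$ and $\psi$. Let $\gamma\in M^r(T\times S\times P)$ be the pullback of $\psi^*[Z]$, using \eqref{eq:model}. By \eqref{eq:surface}, the pushforward of $w\tau\gamma$ to $T$ is $y|_T$. As $w$ is geometric, it suffices to prove that
\[
\tau\gamma\in G(\bar T\times S\times P,\;T\times S\times P).
\]
By Proposition~\ref{prop:descent}, we may check this on a cover.

\emph{Step 2: a morphism.} Let $\tilde P\to P$ be a vector bundle torsor with $\tilde P$ affine. By Theorem~\ref{thm:quadric}(4), the restriction of $\psi$ to $U\times\tilde C_1\times\tilde P$ is represented by a morphism $\phi_1$. Lemma~\ref{lem:oka} gives a morphism $\phi\colon D^\Delta\times\tilde S\times\tilde P\to Q$ that equals $\phi_1$ over $\tilde C_1$ and the base point over $\tilde C_0$.

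Let $(\bar J,J)$ be a cover of $(S\times P,S\times P)$ as in Lemma~\ref{lem:jouanolou}. As $J$ is affine, it maps to $\tilde S\times\tilde P$ over $S\times P$. Put
\[
(\bar T_1,T_1)=(\bar T\times\bar J,T\times J),\qquad(\bar W,W)=(\bar U\times\bar J,U\times J).
\]
From $\phi$ we get a morphism $(a,b,z)\colon(T_1)_\red\to Q$ that pulls $[Z]$ back to $\gamma$. From $\phi_1$ and the retraction $\rho_1$ we get $(a',b',z')\colon W\to Q$. The two agree on the divisor $m_1=0$ of $(T_1)_\red$. Hence
\[
a=a'+m_1c
\]
for a section $c$ of $\Oc(-C_1)^{\oplus r}$. As $T_1$ is affine, we can lift $c$ to $T_1$ and use this formula to define $a$ on $T_1$.

\emph{Step 3: a cycle.} Apply Lemma~\ref{lem:separate} to $(a',b',z')$, obtaining $\bar W'$, $\Ec$, $\bar a'$ and $\bar Z$. Let $(\bar T_2,T_2)\to(\bar T_1,T_1)$ be the base change of this cover. Let $f\colon V\hook T_2$ be the zero locus of $a$, and let $V_0\subset V$ be the open and closed part where $z=0$. By base change and nil-invariance, $[V_0]=\gamma$ in $M^r(T_2)$. Let $\Ls$ be the line bundle on $V$ that is $\Bs$ on $V_0$ and trivial elsewhere. Then
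\[
f_!(c_1(\Ls))=\tau\gamma.
\]
It remains to extend $V$ over the boundary in such a way that $\Ls$ is tame.

\emph{Step 4: tameness.} Let $\sigma$ be the equation of the boundary divisor $H$ of $\bar T_2$. For $q\gg0$ we have $c=\bar c/\sigma^q$, with $\bar c$ a section of $\Ec(qH-C_1)$ on $\bar T_2$. Let $m',\sigma'$ be the homogeneous coordinates on the bundle $\Pb(\Oc(C_1)\oplus\Oc(qH))$ over $\bar T_2$. The zero locus $\bar T_3$ of $m_1\sigma'-m'\sigma^q$ maps to $\bar T_2$ by an equivalence over $T_2$, where $\sigma'$ is invertible. Let $\bar V\subset\bar T_3$ be the zero locus of the section
\[
\sigma'\bar a'+m'\bar c\quad\text{of}\quad\Ec(qH)\otimes\Oc(1).
\]
Over $T_2$ this section is $\sigma'a$. So $\bar V\to\bar T_2$ is a projective derived-lci extension of $f$.

Along the divisor $m'=0$ of $\bar V$, the coordinate $\sigma'$ is invertible, so $\bar a'$ vanishes. The part $\Gamma$ of this divisor lying over $\bar Z$ is therefore open and closed in it, and is itself a divisor on $\bar V$. Since $z=z'$ where $m_1=0$, the restriction of $\Gamma$ to $V$ is the divisor $m_1=0$ on $V_0$, and is empty on $V-V_0$. Moreover $V_0$ does not meet the preimage of $C_0$, because $z=1$ there. By \eqref{eq:surface},
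\[
\Ls^N\cong\Oc(\Gamma)|_V.
\]
Thus $\Ls$ is tame, and $\tau\gamma\in G(\bar T_2,T_2)$.
\end{proof}

\section{The range of the Steenrod property}\label{sect:range}

We now deduce the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:thom}]
Membership in a submodule can be checked after localizing at each prime $l$ invertible in $k$, so we work with $\Zb_{(l)}$-coefficients.

Orient the theory $\Lb\otimes H_\mot(-;\Qb)$ by the exponential of the universal formal group law. Its map to rational cdh-local cobordism then preserves orientations, and so commutes with pushforwards. Hence geometric classes are admissible.

Conversely, by Theorem~\ref{thm:EM}(4), finitely many classes in $\CH^*(X)\otimes\Qb$ can be expressed through finitely many vector bundles. They are therefore pulled back from a product of Grassmannians. So an admissible class has a non-zero multiple that is pulled back from a smooth variety, and Theorem~\ref{thm:realize} applies. This proves (1).

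If $x\in\CH^n(X)_{(l)}$ is geometric, the same cycle defines an admissible lift. If $x$ has an admissible lift, then by (1) it has the same image in $H^{2n,n}_\cdh(X;\Zb_{(l)})$ as some geometric class. The difference is geometric by Lemma~\ref{lem:comparison}.
\end{proof}

\begin{prop}\label{prop:range}
Let $X$ be a quasi-projective scheme of dimension $d$. If $d-n<l$, then every class in $\CH^n(X)_{(l)}$ is geometric.
\end{prop}
\begin{proof}
Let $x$ be such a class. The obstruction to lifting its image along $\BP\to H\Zb_{(l)}$ lies in $(f_{l-1}\BP)^{2n+1,n}_\cdh(X)$. By Lemma~\ref{lem:bounded}, this group has a finite filtration whose graded pieces are subquotients of sums of the groups
\[
H^{2(n+j)+1,\,n+j}_\cdh(X;\Zb_{(l)}),\qquad j\ge l-1.
\]
These vanish by Theorem~\ref{thm:EM}(3), because $n+j\ge d$. So a lift exists, and we let $y\in M^n(X)$ be its image.

There are no non-zero maps between the spectra $\Sigma^{2j,j}H\Qb$ for different $j$. Hence $\ch(y)$ has components only for $j=0$ and $j\ge l-1$. The first comes from $x$. The others have codimension at least $d$, so they come from $\CH^*(X)\otimes\Qb$ by Lemma~\ref{lem:comparison}. Thus $y$ is admissible, and Theorem~\ref{thm:thom} applies.
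\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Geometric classes lie in the first term of the universal coefficient sequence
\[
0\to\CH^n(X)\otimes R\to H^{2n,n}_\mot(X;R)\to\mathrm{Tor}\big(H^{2n+1,n}_\mot(X;\Zb),R\big)\to0.
\]

Suppose that (1) or (2) holds. The case $n=0$ follows from Theorem~\ref{thm:EM}(1). In the other cases the Tor term vanishes, either by Theorem~\ref{thm:EM}(3) or because $R$ is torsion-free. Let $A$ be the quotient of $\CH^n(X)$ by the geometric classes. If $n=1$, then $A=0$ by Theorem~\ref{thm:EM}(1). Otherwise, Proposition~\ref{prop:range} shows that $A$ is torsion, and that $A_{(l)}=0$ for every prime $l$ that is not invertible in $R$. Hence $A\otimes R=0$.

Conversely, let $0<n<d$. If $R$ is torsion-free and (2) fails, Theorem~\ref{thm:toric} gives a counterexample. It remains to treat the case where $R$ has an element of prime order $l$, which is necessarily invertible in $k$.

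Let $\Sigma$ be obtained from $\Pb^1\times\Pb^1$ by pinching each of the curves $\Pb^1\times0$ and $\Pb^1\times\infty$ along the $l$th power map of $\Pb^1$. It is finite over $\Pb^1\times\Pb^1$, hence projective. By cdh descent,
\[
H^{3,1}_\cdh(\Sigma;\Zb)\cong\Zb^2/\big(\Zb(1,1)+l\Zb^2\big)\cong\Zb/l.
\]
The two motivic theories agree modulo $l$, so the Bockstein sequence shows that $H^{3,1}_\mot(\Sigma;\Zb)$ also contains $\Zb/l$. By the projective bundle formula, so does $H^{2n+1,n}_\mot(X;\Zb)$ for $X=\Sigma\times\Pb^{d-2}$. As Tor is left exact, the Tor term for this $X$ is non-zero.
\end{proof}

\section{Discussion}

\subsection{The range at the characteristic}

If $k$ has characteristic $p>0$, Theorem~\ref{thm:toric} shows that the Steenrod property with $\Zb_{(p)}$-coefficients can fail whenever $2\le n\le d-p$. We have not proved the converse. The motivic Steenrod algebra at the characteristic has been determined by Bachmann and Hopkins \cite{BH}, but our argument also uses alterations of degree prime to $l$ and the homotopy invariance of mod $l$ $K$-theory. The latter is false for $l=p$.

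\begin{quest}
Let $X$ be a quasi-projective scheme of dimension $d$ over a field of characteristic $p$. Is every class in $\CH^n(X)_{(p)}$ geometric when $d-n<p$?
\end{quest}

\subsection{Relations between cycles}

Theorem~\ref{thm:thom} identifies the image of the cycle map from geometric cobordism, but says nothing about its kernel. In characteristic $p$, injectivity after inverting $p$ would give a presentation of $\MGL^{2*,*}_\cdh(X)[p^{-1}]$ by generators and relations for every quasi-projective $X$. To prove it by our method, one would need a version of Proposition~\ref{prop:descent} for cobordisms between cycles.

\begin{thebibliography}{99}

\bibitem{Annala} T.~Annala, \emph{Chern classes in precobordism theories}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{AE} T.~Annala and E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

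\bibitem{AS} T.~Annala and T.~Shin, \emph{Motivic Steenrod problem away from the characteristic}, arXiv:2407.07194.

\bibitem{Asok} A.~Asok, \emph{Affine representability of quadrics revisited}, arXiv:2104.08208.

\bibitem{ADF} A.~Asok, B.~Doran and J.~Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017).

\bibitem{AHW} A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\Ab^1$-homotopy theory II, III}, arXiv:1507.08020 and arXiv:1807.03365.

\bibitem{BEM} T.~Bachmann, E.~Elmanto and M.~Morrow, \emph{$\Ab^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. \textbf{311} (2017).

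\bibitem{Bouis} T.~Bouis, \emph{Motivic cohomology of mixed characteristic schemes}, arXiv:2412.06635.

\bibitem{Cisinski} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013).

\bibitem{CHW} G.~Corti\~nas, C.~Haesemeyer and C.~Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020).

\bibitem{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, arXiv:1812.07506.

\bibitem{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem{Hoyois} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

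\bibitem{Huang} C.~Huang, \emph{Smoothing low-dimensional cycles in algebraic cobordism}, arXiv:2605.04347.

\bibitem{IT} L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque \textbf{363--364} (2014).

\bibitem{KS} S.~Kelly and S.~Saito, \emph{A procdh topology}, preprint (2024).

\bibitem{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. \textbf{211} (2018).

\bibitem{KV} J.~Koll\'ar and C.~Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. \textbf{200} (2024).

\bibitem{Levine} M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra \textbf{322} (2009).

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

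\bibitem{Riou} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{Tabuada} G.~Tabuada, \emph{$\Ab^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}, Ann. K-Theory \textbf{2} (2017).

\bibitem{Tang} L.~Tang, \emph{The $\mathbf{P}^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954).

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{Weibel} C.~Weibel, \emph{Mayer--Vietoris sequences and mod $p$ $K$-theory}, Lecture Notes in Math. \textbf{966}, Springer, 1982.

\end{thebibliography}

\end{document}
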